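# The Coherent Diffraction Limit Is Θ(k^{1/6})

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Moitra proved that $k$ incoherent point sources can be resolved from polynomially many photons once their separation exceeds a fixed multiple of the Abbe limit. They asked what happens under coherent illumination. We show that then *no* fixed multiple is enough. For $k$ equally bright coherent sources, the sample complexity of resolution passes from polynomial to $\exp(k^{\Omega(1)})$ at a separation of $\Theta(k^{1/6})$ Abbe limits. If the amplitudes may differ by a factor $\kappa\le k^{1/2-\Omega(1)}$, the transition is at $\Theta(\kappa^{2/3}k^{1/6})$. Below it, an isolated source can be moved across the field of view with exponentially little effect on the image, provided the phases of the other sources are adjusted. We also give polynomial-time algorithms for arbitrary brightness ratios and accuracy at a larger separation, and for a bounded number of sources in a bounded region at any separation.

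## 1 Introduction

Since Abbe and Rayleigh, the resolving power of an optical system has been summarized by one length, determined by the wavelength and the aperture. Sources much farther apart than this length are expected to appear as separate spots. The textbook analysis of two sources suggests that coherence changes this length only by a modest factor, which depends on their relative phase [Goo05].

Chen and Moitra [CM21] made resolution a statistical question. They view each detected photon as a sample from the image, and define the diffraction limit as the separation at which the sample complexity of locating $k$ sources stops being polynomial. For incoherent light and a circular aperture, they placed it between $1.15$ and $1.54$ times the Abbe limit $\pi\sigma$, where $\sigma$ is the spread of a single spot. In particular, it does not grow with $k$.

Their paper closes by posing the same problem for coherent light, such as laser light. Here the fields add, rather than the intensities. Sources at $\mu_1,\dots,\mu_k\in\mathbb R^2$ with complex amplitudes $c_1,\dots,c_k$ produce the field

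$$E(x)=\sum_{j=1}^k c_j\,h\Big(\frac{x-\mu_j}{\sigma}\Big),\qquad h(x)=\frac{2J_1(|x|)}{|x|},$$

and photons arrive with density proportional to $|E|^2$. This is no longer a mixture model.

> *How far apart must $k$ coherent sources be before polynomially many photons suffice to locate them?*

We answer this question up to constant factors. The answer grows as a power of $k$, even when all sources are equally bright. So no length determined by the instrument alone guarantees resolution under coherent light.

### 1.1 Overview of Results

Call $\max_j|c_j|/\min_j|c_j|$ the *dynamic range*. Our main result is a lower bound.

**Theorem 1.1** (Informal, see Theorem 5.1). *Let $k$ be large and $1\le\kappa\le\sqrt k/\log^4k$. There are two coherent superpositions of $k$ Airy disks, each with dynamic range $\kappa$ and separation $\Omega(\kappa^{2/3}k^{1/6}\sigma)$, such that*

1. *each has a center at distance $\Omega(k^{2/3}\sigma)$ from every center of the other, and*
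2. *distinguishing them requires $\exp\big(\Omega((\sqrt k/\kappa)^{2/3}/\log k)\big)$ samples.*

For equally bright sources this is $\exp(\Omega(k^{1/3}/\log k))$. The bound holds even if the learner is told all the intensities and all but one of the centers. The separation in Theorem 1.1 is optimal up to a constant.

**Theorem 1.2** (Informal, see Theorem 4.1). *For every fixed accuracy there is a constant $C$ with the following property. If the dynamic range is at most $\kappa$ and the separation is at least $C\kappa^{2/3}k^{1/6}\sigma$, then the centers and relative intensities can be learned to that accuracy in polynomial time.*

A larger separation makes the dependence on dynamic range and accuracy logarithmic.

**Theorem 1.3** (Informal, see Theorem 4.2). *At separation $Ck^{3/2}\log(2k\kappa/\epsilon)\,\sigma$, the centers and relative intensities can be learned to accuracy $\epsilon$ in polynomial time.*

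Finally, as in the incoherent case, a few sources can be resolved at any separation.

**Theorem 1.4** (Informal, see Theorem 4.3). *The density determines the centers, and it determines the amplitudes up to a common factor and complex conjugation. For fixed $k$ and a fixed field of view, the centers and relative intensities can be learned at any separation $\Delta$ in time $\mathrm{poly}(\sigma/\Delta,\kappa,1/\epsilon)$.*

Here is where the exponent comes from. Since $h$ decays like $|x|^{-3/2}$, the tails of $k$ sources at separation $\Delta$ sum to $O(k^{1/4}(\sigma/\Delta)^{3/2})$ at any point. When this is much less than $1/\kappa$, every source makes a visible peak, which gives Theorem 1.2.

Theorem 1.1 says that this crude condition cannot be improved. Once the tails can cancel a source at *one point*, they can conceal it over the *whole plane*, to exponential precision. The proof has two parts. An algebraic identity reduces the nonlinear task of matching two images to the linear task of making an exponential sum vanish on the rim of the aperture. We solve the linear problem with a continuum of sources, and then round the solution to separated point sources of exactly equal brightness.

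### 1.2 Related Work

**Superresolution.** Moitra [Moi15] found the sharp separation threshold for recovering spikes from one-dimensional band-limited Fourier data. In the plane, Hockmann [Hoc23] improved on the constant of [CM21] in the Cramér–Rao sense, showing good conditioning above the Rayleigh criterion. These works concern measurements that are linear in the sources. We know of no earlier bounds on the critical separation in the coherent model.

**Phase retrieval.** Conjugating one factor of a band-limited function preserves its modulus. This is the classical source of ambiguity in phase retrieval [Wal63], although in two dimensions factors typically do not exist [BS79]. It is also known that intensity cannot reveal the handedness of a symmetric vortex; see [Mar15]. Our construction starts from these ideas. What is new is that conjugating a factor can *move a point source* while both fields remain sparse and widely separated. By contrast, the standard instabilities [ADGY19] concern the relative phases of distant components, which we do not ask to recover. Work on sparse phase retrieval such as [CEG13] observes the modulus of the Fourier transform of the sources, which is a different measurement.

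**Cloaking and discretization.** A source whose Fourier transform vanishes on a sphere is called nonradiating [DW73], and active cloaking [GMO09] uses auxiliary sources to cancel a field. Our rounding argument combines random discretization of $L^1$ norms, in the spirit of [Tal90, DKT22], with the iteration of Graves [Gra50]. Its conclusion resembles the existence of well-separated spherical designs [BRV15]. Theorem 1.3 uses the observation that moving a source to a complex location turns it into a beam [Des71].

### 1.3 Roadmap

Section 2 proves the identity behind the lower bound. Section 3 gives definitions and standard facts. Section 4 proves Theorems 1.2–1.4, and Section 5 completes the proof of Theorem 1.1. Section 6 states what remains open.

## 2 Lower Bound Preview

From now on $\sigma=1$. We identify $\mathbb R^2$ with $\mathbb C$, writing $\omega\cdot x$ for the dot product and $\omega x$ for the complex product. Let $B$ be the unit disk and $e_\mu(\omega)=e^{-i\omega\cdot\mu}$. Then

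$$h(x-\mu)=\frac1\pi\int_B e_\mu(\omega)\,e^{i\omega\cdot x}\,d\omega. \tag{1}$$

For intuition, write $x=re^{i\phi}$. The Bessel recurrence gives

$$|h(x)-J_0(r)|=|J_2(r)e^{2i\phi}|.$$

Both $J_0(r)$ and $J_2(r)e^{2i\phi}$ are combinations of plane waves of frequency one, as the tails of distant Airy disks locally are. So a point source on one such background has the same image as another such background with no source.

The next lemma is a global version of this identity. It uses two hiding places, so that both hypotheses have $k$ sources. For $R\ge1$ and $\beta>0$, set

$$p=3R,\quad q=-3R,\quad G(x)=\frac{(x-p)(x-q)}{R^2},\quad Q(\omega)=\frac{\beta R}{12i}\big(\bar\omega\,e_p(\omega)-\omega\,e_q(\omega)\big).$$

**Lemma 2.1.** *Let $\mu_1,\dots,\mu_{k-1}\notin\{p,q\}$ and $z_1,\dots,z_{k-1}\in\mathbb C$. Suppose that*

$$P=Q+\sum_j\frac{z_j}{G(\mu_j)}e_{\mu_j}$$

*and its gradient both have $L^2$ norm at most $\eta$ on the unit circle. Then the fields*

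$$E(x)=\beta h(x-p)+\sum_jz_jh(x-\mu_j),\qquad E'(x)=\beta h(x-q)+\sum_jz_j\frac{\overline{G(\mu_j)}}{G(\mu_j)}h(x-\mu_j)$$

*satisfy $\big||E(x)|-|E'(x)|\big|=O(\eta(1+|x|))$ for all $x$.*

*Proof.* Let $D=i(\partial_1+i\partial_2)$ and $D'=i(\partial_1-i\partial_2)$, acting in $\omega$. Then

$$De_\mu=\mu e_\mu,\qquad D'e_\mu=\bar\mu e_\mu,\qquad D\omega=D'\bar\omega=0,\qquad D\bar\omega=D'\omega=2i.$$

We have $G(D)=(D^2-9R^2)/R^2$. Hence $G(D)(\bar\omega e_p)=(12i/R)e_p$ and $G(D)(\omega e_q)=0$, so $G(D)Q=\beta e_p$. In the same way, $G(D')Q=\beta e_q$. By (1),

$$E(x)=\frac1\pi\int_B(G(D)P)\,e^{i\omega\cdot x}d\omega,\qquad E'(x)=\frac1\pi\int_B(G(D')P)\,e^{i\omega\cdot x}d\omega.$$

Let $U(x)=\frac1\pi\int_BPe^{i\omega\cdot x}d\omega$. Two integrations by parts give

$$E(x)=G(x)U(x)+\frac{i}{\pi R^2}\int_{|\omega|=1}\omega\,(DP+xP)\,e^{i\omega\cdot x}ds=G(x)U(x)+O(\eta(1+|x|)).$$

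Likewise $E'(x)=G(\bar x)U(x)+O(\eta(1+|x|))$. Finally, $|G(\bar x)|=|G(x)|$. ∎

The two fields share $k-1$ centers, at which only the phases differ. Section 5 finds separated $\mu_j$ and unimodular $z_j$ for which $\eta$ is exponentially small.

## 3 Preliminaries

Unless stated otherwise, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

**Generative model.** The following is the model posed in [CM21, Section 6].

**Definition 3.1.** A *coherent superposition of $k$ Airy disks* is a density $\rho=|E|^2/Z$ on $\mathbb R^2$, where $E(x)=\sum_{j=1}^kc_jh(x-\mu_j)$ and $Z=\|E\|_2^2$. The centers $\mu_j$ are distinct and the amplitudes $c_j$ are nonzero. We normalize $\max_j|c_j|=1$. The *relative intensities* are $\lambda_j=|c_j|/\sum_l|c_l|$.

We write $\mathcal C(k,\Delta,\kappa,\mathcal R)$ for the class in which $|\mu_j-\mu_l|\ge\Delta$ for $j\ne l$, $|c_j|\ge1/\kappa$, and $|\mu_j|\le\mathcal R$. These four parameters are known to the learner, and $\mathcal R\ge2$.

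**Accuracy.** An estimate is *$\epsilon$-accurate* if, after relabeling, $|\hat\mu_j-\mu_j|\le\epsilon$ and $|\hat\lambda_j-\lambda_j|\le\epsilon\lambda_j$ for all $j$. We take $0<\epsilon\le1$. Running times count arithmetic operations and evaluations of $h$.

**Fourier transform.** We use $\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$. By (1) and Plancherel,

$$Z=4\int_B\Big|\sum_jc_je_{\mu_j}\Big|^2d\omega\le4\pi k^2. \tag{2}$$

**Bessel function estimates.** As $r\to\infty$,

$$J_0(r)=\sqrt{\tfrac2{\pi r}}\cos(r-\tfrac\pi4)+O(r^{-3/2}),\qquad J_1(r)=\sqrt{\tfrac2{\pi r}}\sin(r-\tfrac\pi4)+O(r^{-3/2}). \tag{3}$$

On $\mathbb R^2$ we have $|h(x)|\le C|x|^{-3/2}$ and $|h(x)|\le1-c\min(1,|x|^2)$.

Formula (1) extends $h$ to an entire function on $\mathbb C^2$ with $|h(z)|\le e^{|\operatorname{Im}z|}$. It equals $2J_1(s)/s$, where $s^2=z_1^2+z_2^2$. Poisson's integral gives $|2J_1(s)/s|\le e^{|\operatorname{Im}s|}$. Also $|J_1(s)|=\Theta(|s|^{-1/2}e^{|\operatorname{Im}s|})$ as $|\operatorname{Im}s|\to\infty$.

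**Packing.** We will use the following bound twice.

**Fact 3.2.** *If $u_1,\dots,u_k$ are $\Delta$-separated and all $|u_j|\ge\Delta/4$, then $\sum_j|u_j|^{-1}\le C\sqrt k/\Delta$ and $\sum_j|u_j|^{-3/2}\le Ck^{1/4}\Delta^{-3/2}$.*

*Proof.* Order the points by norm. The disks of radius $\Delta/2$ about the first $j$ points have disjoint interiors and lie within $3|u_j|$ of the origin. Thus $|u_j|\ge\Delta\sqrt j/6$. ∎

## 4 Learning Coherent Superpositions of Airy Disks

This section proves the following three theorems.

**Theorem 4.1.** *Suppose $\Delta\ge C\epsilon^{-4/3}\kappa^{2/3}k^{1/6}$. There is an algorithm that takes $\mathrm{poly}(k,\kappa,1/\epsilon)\log\mathcal R$ samples from any $\rho\in\mathcal C(k,\Delta,\kappa,\mathcal R)$, runs in time $\mathrm{poly}(k,\kappa,1/\epsilon,\mathcal R)$, and returns an $\epsilon$-accurate estimate with probability at least $9/10$.*

**Theorem 4.2.** *The same conclusion holds if $\Delta\ge Ck^{3/2}\log(2k\kappa/\epsilon)$.*

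**Theorem 4.3.** *Two coherent superpositions with the same density have the same centers, and their amplitude vectors satisfy $c'=\alpha c$ or $c'=\alpha\bar c$ for some $\alpha\in\mathbb C$.*

*For fixed $k$ and $\mathcal R$ and any $\Delta>0$, an $\epsilon$-accurate estimate can be found with probability at least $9/10$ using $\mathrm{poly}(\kappa,1/\Delta,1/\epsilon)$ time and samples. The polynomial depends on $k$ and $\mathcal R$.*

### 4.1 Evaluating the Density at Complex Points

The density extends to the entire function

$$\rho(z)=\frac1Z\Big(\sum_jc_jh(z-\mu_j)\Big)\Big(\sum_j\bar c_jh(z-\mu_j)\Big).$$

Since $\hat\rho$ is supported in $2B$, Fourier inversion gives

$$\rho(z)=\frac1{4\pi^2}\int_{2B}\mathbb E_{X\sim\rho}\,e^{i\xi\cdot(z-X)}d\xi=\frac1\pi\,\mathbb E_{X\sim\rho}\,h(2(z-X)) \tag{4}$$

for real $z$. Both sides are entire, so (4) holds on $\mathbb C^2$.

Fix $t\ge0$. For a unit vector $\theta\in\mathbb R^2$, regard $it\theta$ as a point of $\mathbb C^2$ and define

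$$H=h(it\theta),\qquad b_\theta(u)=\frac{h(u+it\theta)}H,\qquad T(y,\theta)=\frac{\rho(y+it\theta)}{H^2}.$$

The number $H$ is positive and does not depend on $\theta$. For large $t$, the function $b_\theta$ is a narrow beam in direction $\theta$.

**Lemma 4.4.** *We have $H\ge ce^t/(1+t)^2$. For an absolute constant $c_0\in(0,1)$ and all $u\in\mathbb R^2$,*

$$1-|u|\le|b_\theta(u)|\le1-\frac{c_0\min(1,|u|^2)}{(1+t)^4}. \tag{5}$$

*If $t>0$ and $u_\perp$ is the component of $u$ orthogonal to $\theta$, then*

$$|b_\theta(u)|\le C(1+t)^2\exp\Big(-\frac{t\,|u_\perp|^2}{2(t^2+|u|^2)}\Big). \tag{6}$$

*Proof.* By (1), $b_\theta$ is the characteristic function of the probability density $e^{-t\omega\cdot\theta}/(\pi H)$ on $B$. This gives the lower bound in (5).

Let $r=1/(2+2t)$. On the disk of radius $r$ about $-(1-r)\theta$ we have $e^{-t\omega\cdot\theta}\ge e^{t-1}$. Hence $r^2e^{t-1}\le H\le e^t$. Moreover, the density is a mixture in which the uniform distribution on that disk has weight $r^2/e$. So $|b_\theta(u)|\le1-(r^2/e)(1-|h(ru)|)$, which completes (5).

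For (6), let $s=s_1+is_2$ satisfy $s^2=|u|^2-t^2+2it\,u\cdot\theta$. Comparing real and imaginary parts yields

$$(t^2-s_2^2)(t^2+s_1^2)=t^2|u_\perp|^2.$$

Thus $|s_2|\le t$, and so $s_1^2=|u|^2-t^2+s_2^2\le|u|^2$. Therefore

$$t-|s_2|\ge\frac{t^2-s_2^2}{2t}\ge\frac{t|u_\perp|^2}{2(t^2+|u|^2)}.$$

Now use $|h(u+it\theta)|\le e^{|s_2|}$. ∎

By (4) and the bound on $H$, the number $T(y,\theta)$ is the mean of a known function of the sample that is bounded by $O((1+t)^4)$. Let $\hat T(y,\theta)$ be its empirical mean. The same bound holds for the Lipschitz constant of this function, so inverse-polynomial granularity in the detector is harmless.

### 4.2 Learning Above the Diffraction Limit

**Algorithm 1: BeamResolve$(t,\epsilon)$**

1. Set $\zeta=c_0\epsilon^2/(20\kappa(1+t)^4)$. Let $Y$ be a grid of $O(\mathcal R^2/\zeta^2)$ points that comes within $\zeta$ of every point of $\mathcal RB$.
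2. Draw an odd number $m=\Theta(\log|Y|)$ of independent uniform directions $\theta_i$.
3. Draw $\Theta\big((1+t)^8k^4\zeta^{-4}\log|Y|\big)$ samples. Give each $y\in Y$ the score $S(y)=\operatorname{median}_i|\hat T(y,\theta_i)|^{1/2}$.
4. Repeat $k$ times: select a remaining point of largest score, and delete all grid points within $\Delta/2$ of it.
5. Output the selected points, with relative intensities proportional to their scores.

Call $\theta$ *clear* for $y$ if

$$\sum_{j:\,|y-\mu_j|\ge\Delta/4}|b_\theta(y-\mu_j)|\le\zeta.$$

**Lemma 4.5.** *Suppose $\Delta\ge4$, and that for each $y$ a uniform direction is clear with probability at least $3/4$. Then BeamResolve is $\epsilon$-accurate with probability at least $9/10$.*

*Proof.* By Hoeffding's inequality and a union bound, two events hold together with probability at least $9/10$. For every $y\in Y$, most of the $\theta_i$ are clear. Also, every estimate satisfies $|\hat T-T|\le\zeta^2/(4\pi k^2)$. Condition on both.

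We have

$$Z\,T(y,\theta)=\Big(\sum_jc_jb_\theta(y-\mu_j)\Big)\Big(\sum_j\bar c_jb_\theta(y-\mu_j)\Big).$$

At most one center $\mu_j$ is closer than $\Delta/4$ to $y$. For a clear direction, both factors have modulus within $\zeta$ of $|c_jb_\theta(y-\mu_j)|$, or of $0$ if there is no such center. By (2), $|Z\hat T|^{1/2}$ is within $2\zeta$ of the same number. So by (5), the rescaled score $\tilde S=\sqrt Z\,S$ has these properties:

- $\tilde S(y)\le2\zeta$ if no center is closer than $\Delta/4$.
- $\tilde S(y_j)\ge|c_j|-3\zeta\ge17\zeta$, where $y_j$ is a grid point nearest to $\mu_j$.
- $\tilde S(y)\le|c_j|+2\zeta$ if $|y-\mu_j|<\Delta/4$.
- $\tilde S(y)\le|c_j|-18\zeta$ if $\epsilon\le|y-\mu_j|<\Delta/4$.

Suppose the points selected so far lie within $\epsilon$ of distinct centers. Then the $\Delta/4$-neighborhoods of those centers have been deleted, while $y_j$ survives for every other center. The next selection has $\tilde S\ge17\zeta$, so it is closer than $\Delta/4$ to a new center $\mu_j$. It scores at least as much as $y_j$, so it is within $\epsilon$ of $\mu_j$.

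Its rescaled score is within $3\zeta\le\epsilon|c_j|/6$ of $|c_j|$. After normalization, the intensities therefore have relative error at most $\epsilon$. ∎

*Proof of Theorem 4.1.* Take $t=0$, so that $b_\theta=h$. By Fact 3.2, every direction is clear once $Ck^{1/4}\Delta^{-3/2}\le c_0\epsilon^2/(20\kappa)$. Apply Lemma 4.5. ∎

*Proof of Theorem 4.2.* Take $L=C_1\log(2k\kappa/\epsilon)$ and $t=800Lk^2$. For a large enough constant $C_1$, we have $Ck(1+t)^2e^{-L}\le\zeta$. By (6), $\theta$ is then clear provided that

$$|u_\perp|^2\ge2L(t+|u|^2/t)$$

for every $u=y-\mu_j$ with $|u|\ge\Delta/4$.

For uniform $\theta$ we have $\Pr[|u_\perp|<s|u|]\le s$. By Fact 3.2, the probability that some such $u$ violates the condition is at most

$$\sum_u\sqrt{2L}\Big(\frac{\sqrt t}{|u|}+\frac1{\sqrt t}\Big)\le\frac{CLk^{3/2}}\Delta+\frac1{20}\le\frac14.$$

Apply Lemma 4.5. ∎

### 4.3 Learning a Constant Number of Disks

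**Lemma 4.6.** *For distinct $\mu_1,\dots,\mu_m$, the functions $h(x-\mu_j)h(x-\mu_l)$ with $j\le l$ are linearly independent.*

*Proof.* A linear relation would extend to $\mathbb C^2$. In the coordinates $\xi=z_1+iz_2$ and $w=z_1-iz_2$, we have $h(z-\mu_j)=2J_1(s_j)/s_j$ with $s_j^2=(\xi-\mu_j)(w-\bar\mu_j)$.

On the half-plane $\operatorname{Re}w>\max_j|\mu_j|$, let $a_j(w)$ be the principal square root of $w-\bar\mu_j$. For fixed $w$ and $\xi=-r^2$ with $r\to\infty$,

$$|h(z-\mu_j)h(z-\mu_l)|=\exp\big(r\operatorname{Re}(a_j+a_l)+O(\log r)\big).$$

It suffices to choose $w$ so that these growth rates are distinct.

Suppose two of the rates agreed for all $w$. Then some nontrivial integer combination $\sum_jn_ja_j$ would be constant, so $\sum_jn_j/a_j=0$. This is impossible: under analytic continuation toward a point $\bar\mu_j$ with $n_j\ne0$, exactly one term is unbounded. So the differences between rates are nonzero real-analytic functions, and some $w$ avoids all their zeros. ∎

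*Proof of Theorem 4.3.* Apply Lemma 4.6 to the union of the two sets of centers. Equal densities force the matrices $\operatorname{Re}(c_j\bar c_l)$ and $\operatorname{Re}(c'_j\bar c'_l)$ to be positive multiples of each other. These are the Gram matrices of the amplitudes as vectors in $\mathbb R^2$. So the amplitudes differ by a scaling and an orthogonal map, which is the first claim.

For the second claim, assume $\Delta\le1/2$ and let all constants depend on $k$ and $\mathcal R$. We use Łojasiewicz's inequality [BM88, Theorem 6.4]. It says that if $F_1,F_2$ are real-analytic near a compact semialgebraic set, and on that set $F_2$ vanishes wherever $F_1$ does, then $|F_2|\le C|F_1|^\alpha$ there for some $\alpha>0$.

Consider all pairs of fields with $|c_j|,|c'_j|\le1$ and centers in $\mathcal RB$, allowing repeated centers. If $|E|=|E'|$ on $B$, then Lemma 4.6 and analyticity give $|\sum c_jf(\mu_j)|=|\sum c'_jf(\mu'_j)|$ for every real polynomial $f$. Apply Łojasiewicz's inequality to the coefficients of the corresponding quadratic form in $f$. For $f$ of degree at most $4k$ with bounded coefficients, we obtain

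$$\Big|\,\big|\textstyle\sum_jc_jf(\mu_j)\big|^2-\big|\sum_jc'_jf(\mu'_j)\big|^2\Big|\le C\,\big\||E|^2-|E'|^2\big\|_{L^2(B)}^\alpha. \tag{7}$$

Let $\rho,\rho'\in\mathcal C(k,\Delta/2,\kappa,\mathcal R)$ satisfy $\|\rho-\rho'\|_{L^2(B)}\le\zeta$, and suppose $s^2=Z/Z'\le1$. Apply (7) to $E$ and $sE'$. Its right side is $O(\zeta^\alpha)$.

Fix $\epsilon'<\Delta/4$. Suppose no center of $\rho'$ is within $\epsilon'$ of $\mu_j$. Taking $f(x)=\prod_y|x-y|^2$ over the other $2k-1$ centers gives $\kappa^{-2}\epsilon'^{8k}=O(\zeta^\alpha)$. This fails for a suitable polynomially small $\zeta$, so the centers can be matched within $\epsilon'$. Omitting the partner of $\mu_j$ from the product then gives

$$\big||c_j|^2-s^2|c'_j|^2\big|=O\big(\Delta^{-8k}(\epsilon'+\zeta^\alpha)\big).$$

So for polynomially small $\epsilon'$ and $\zeta$, the parameters of $\rho'$ are $\epsilon$-accurate for $\rho$.

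Finally, (7) with $E'=0$ shows that $Z\ge\Delta^{O(1)}$ on this class. Thus the density is a $\mathrm{poly}(1/\Delta)$-Lipschitz function of the $4k$ real parameters. Estimate $\rho$ in $L^2(B)$ by (4), using $O(\zeta^{-2})$ samples, and return the best fit from a polynomial-size net of parameters. ∎

## 5 Information Theoretic Lower Bound

**Theorem 5.1.** *There is an absolute constant $c>0$ such that the following holds for all large $k$. Let*

$$1\le\Delta\le\frac{c\sqrt k}{\log^2k},\qquad\frac1k\le\beta\le\min\big(1,\;ck^{1/4}\Delta^{-3/2}\big).$$

*Then there are $R=\Theta(\Delta\sqrt k)$ and $\rho,\rho'\in\mathcal C(k,\Delta,1/\beta,5R)$ such that:*

1. *They share $k-1$ centers, at which all amplitudes have modulus $1$.*
2. *The remaining center of each has amplitude $\beta$, and is at distance at least $R$ from every center of the other.*
3. *$d_{\mathrm{TV}}(\rho,\rho')\le\exp\big(-c\sqrt k/(\Delta\log k)\big)$.*

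An estimator that locates the centers to within $R/3$ with probability $2/3$ distinguishes $\rho$ from $\rho'$. It therefore needs at least $1/(3d_{\mathrm{TV}})$ samples. Theorem 1.1 is the case $\beta=1/\kappa$ and $\Delta=(c\kappa)^{2/3}k^{1/6}$.

We keep the notation of Section 2 and assume that $R$ is large. The shared centers will lie in

$$\Omega=\{R\le|x-p|\le2R\}\cup\{R\le|x-q|\le2R\},$$

where $4\le|G|\le16$. Let $\mathcal H=L^2(\mathbb S^1;\mathbb C^3)$, with the uniform probability measure on the circle and the inner product linear in its first argument. Define $A(x)\in\mathcal H$ by

$$A(x)(\theta)=e^{-i\theta\cdot x}(1,x_1,x_2).$$

This is the restriction of $(e_x,i\nabla e_x)$ to the circle, so it records exactly what Lemma 2.1 asks us to control.

### 5.1 A Continuum of Sources

**Lemma 5.2.** *There is a smooth function $f$ supported in $\Omega$, with $\|f\|_\infty\le C\beta R^{-1/2}$, such that $\hat f+Q$ and its gradient vanish on $\mathbb S^1$.*

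*Proof.* Fix a smooth, nonzero $\chi\ge0$ supported in $[1,2]$. With $r=|x|$, put

$$\psi(x)=R^{-3/2}\chi(r/R)\big(\alpha_1\cos(r-\tfrac\pi4)+\alpha_2\sin(r-\tfrac\pi4)\big).$$

Its Fourier transform is radial, with profile $\hat\psi(s)=2\pi\int\psi(r)J_0(sr)\,r\,dr$. Use $J_0'=-J_1$ and (3), and integrate the oscillating terms by parts. This gives

$$\hat\psi(1)=\sqrt{2\pi}\,\alpha_1\!\int\!\chi(s)s^{1/2}ds+O(|\alpha|/R),\qquad-\frac{\hat\psi'(1)}R=\sqrt{2\pi}\,\alpha_2\!\int\!\chi(s)s^{3/2}ds+O(|\alpha|/R).$$

For large $R$ this linear system has a bounded inverse. So we can choose $\alpha_1,\alpha_2=O(1)$ with $\hat\psi(1)=1$ and $\hat\psi'(1)=0$. Then $\|\nabla\psi\|_\infty=O(R^{-3/2})$. Set

$$f(x)=\frac{\beta R}{12}\Big([(\partial_1-i\partial_2)\psi](x-p)-[(\partial_1+i\partial_2)\psi](x-q)\Big).$$

We have $\hat f=-Q\hat\psi$, so $\hat f+Q=Q\,(1-\hat\psi)$. ∎

### 5.2 A Nikolskii Inequality

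To replace $f$ by point sources, we need to know that no test function $x\mapsto\langle A(x),v\rangle$ is concentrated near a single point. This must hold up to the boundary of $\Omega$, with only exponentially small slack.

**Lemma 5.3.** *Let $\log R\le L\le R$. For every $v\in\mathcal H$ and $x\in\Omega$,*

$$|\langle A(x),v\rangle|^2\le\frac{CL}R\Big(\int_\Omega|\langle A(y),v\rangle|^2dy+e^{-2L}\|v\|^2\Big).$$

*Proof.* Put $\eta=e^{-L}/(6R)$ and define

$$W_r=\eta^{-2}\int_{|y|\le r}A(y)A(y)^*\,dy,\qquad V(r)=\log\det(I+W_r).$$

The operators $W_r$ are positive and trace class, and they depend on $r$ in a continuously differentiable way in trace norm. Also $\operatorname{tr}W_R\le e^{O(L)}$.

We first bound $V(R)$. Let $d=\lceil20R\rceil$, and let $\Pi$ project each coordinate onto trigonometric polynomials of degree less than $d$. Its rank is at most $6d$. For $|y|\le R$, Taylor expansion of $e^{-i\theta\cdot y}$ gives

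$$\|(I-\Pi)A(y)\|\le(1+R)R^d/d!\le(1+R)e^{-20R}.$$

Hence $\operatorname{tr}((I-\Pi)W_R)\le1$. By Ky Fan's maximum principle, the eigenvalues of $W_R$ after the first $6d$ sum to at most $1$. Therefore

$$V(R)\le6d\log(1+\operatorname{tr}W_R)+1=O(RL).$$

Next, for $|x|=r$, let

$$K_r=\eta^{-2}\langle(I+W_r)^{-1}A(x),A(x)\rangle=\sup_{v\ne0}\frac{|\langle A(x),v\rangle|^2}{\int_{|y|\le r}|\langle A(y),v\rangle|^2dy+\eta^2\|v\|^2}.$$

Rotations of the plane act on $A$ by unitary operators, so this quantity depends only on $r$. Jacobi's formula gives

$$V'(r)=\operatorname{tr}\big((I+W_r)^{-1}W_r'\big)=2\pi rK_r.$$

Since $V$ is nonnegative and increasing, some $r\in[R/8,R/4]$ has $V'(r)=O(L)$. For this radius, $K_r=O(L/R)$.

Every $x\in\Omega$ lies in a closed disk of radius $R/2$ contained in $\Omega$. It therefore lies on the boundary of a disk of radius $r$ contained in $\Omega$. Let $s$ be the center of the latter disk. There is an operator $S$ with $A(y+s)=SA(y)$ for all $y$ and $\|S\|\le1+|s|\le6R$. Apply the bound on $K_r$ at the point $x-s$ to the vector $S^*v$. ∎

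### 5.3 Rounding to Equally Bright Point Sources

Random sampling alone would approximate $\int fA$ only to polynomial precision. The next lemma shows that a small adjustment of the phases removes essentially all of the sampling error.

**Lemma 5.4.** *There is an absolute constant $c_1>0$ such that the following holds for all large integers $n$. Let $\nu$ be the measure $2^{-10}\Delta^{-2}dx$ on $\Omega$, and suppose $\nu(\Omega)=n$. Let $a:\Omega\to\mathcal H$ be continuous. Suppose that for some $\eta>0$ and $\tau\le c_1/\log n$,*

$$|\langle a(x),v\rangle|^2\le\tau\Big(\int|\langle a,v\rangle|^2d\nu+\eta^2\|v\|^2\Big)\qquad\text{for all }x\in\Omega,\ v\in\mathcal H. \tag{8}$$

*Then for every measurable $g:\Omega\to\mathbb C$ with $|g|\le1/2$, there are $\Delta$-separated points $\mu_1,\dots,\mu_n\in\Omega$ and numbers $z_j$ of modulus $1$ such that*

$$\Big\|\sum_jz_ja(\mu_j)-\int ga\,d\nu\Big\|\le\eta\sqrt n.$$

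*Proof.* Write $u_v(x)=\langle a(x),v\rangle$. We use the following norm and its dual, both equivalent to the Hilbert norm:

$$\|v\|_\circ=\int|u_v|\,d\nu+\eta\sqrt n\,\|v\|,\qquad\|w\|_*=\sup_{\|v\|_\circ\le1}|\langle w,v\rangle|.$$

**Step 1: A bound on the dual norm.** Let $M=\eta^2I+\int aa^*d\nu$ and $K(x,y)=\langle M^{-1}a(x),a(y)\rangle$. Hypothesis (8) says that $K(x,x)\le\tau$. Hence

$$|K(x,y)|\le\tau,\qquad\int|K(x,y)|^2d\nu(x)\le K(y,y)\le\tau. \tag{9}$$

Expanding $\langle w,v\rangle=\langle M^{-1}w,Mv\rangle$ gives

$$\langle w,v\rangle=\int\langle M^{-1}w,a(y)\rangle\,u_v(y)\,d\nu(y)+\eta^2\langle M^{-1}w,v\rangle.$$

The last term has modulus at most $\eta\|M^{-1/2}w\|\,\|v\|$. Taking $w=a(x)$ shows that $|u_v(x)|\le\|v\|_\circ$. So $\|u_v\|_{L^s(\nu)}\le\|v\|_\circ$ for all $1\le s\le\infty$. With $m=\log n$, Hölder's inequality now gives

$$\|w\|_*\le\big\|\langle M^{-1}w,a(\cdot)\rangle\big\|_{L^m(\nu)}+n^{-1/2}\|M^{-1/2}w\|. \tag{10}$$

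**Step 2: A random separated set.** Tile the plane with squares of side $\Delta$ and toss a fair coin for each. Whenever a square shows heads and its eight neighbors show tails, place a uniformly random point in it. Keep the points that fall in $\Omega$. They are $\Delta$-separated and have mean measure $2\nu$.

Independently for each point $x$, draw a uniform label $\ell_x\in[0,2]$ and a phase $z_x$ with density $1+2\operatorname{Re}(\overline{g(x)}z)$ relative to the uniform distribution on the unit circle. Given $x$,

$$\mathbb Ez_x=g(x),\qquad\mathbb E|\operatorname{Im}(z_xu)|=\tfrac2\pi|u|\quad\text{for all }u\in\mathbb C.$$

The second identity holds because the nonconstant part of the density is odd in $z$.

Split the squares into nine classes according to their coordinates modulo $3$. Within a class, the outcomes in different squares are independent.

**Step 3: A uniform law of large numbers.** Let $\gamma_x$ be a function of $(x,\ell_x,z_x)$ with $|\gamma_x|\le1$. Let $\varphi(s)$ be either $s$ or $|s|$, and put $\Sigma(v)=\sum_x\varphi(\operatorname{Re}(\gamma_xu_v(x)))$. We claim that

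$$\mathbb E\sup_{\|v\|_\circ\le1}|\Sigma(v)-\mathbb E\Sigma(v)|\le C\sqrt{\tau\log n}. \tag{11}$$

It suffices to treat one class. Symmetrization replaces the centered sum by a sum with independent random signs $\varepsilon_x$, at the cost of a factor $2$. The contraction principle removes the function $\varphi$, which is $1$-Lipschitz and vanishes at $0$, at the cost of another factor $2$ [LT91, Lemma 6.3 and Theorem 4.12]. The contribution of the class is thus at most $4\mathbb E\|w\|_*$, where $w=\sum_x\varepsilon_x\gamma_xa(x)$.

We bound the two terms of (10). First,

$$\mathbb E\|M^{-1/2}w\|^2\le2\int K(x,x)\,d\nu\le2\tau n.$$

Second, for fixed $y$ we have $\langle M^{-1}w,a(y)\rangle=\sum_x\varepsilon_x\gamma_xK(x,y)$. This is a sum of independent centered variables, one per square. By (9), they are bounded by $\tau$ and have total variance at most $2\tau$. Bernstein's inequality bounds the $m$-th absolute moment of the sum by $(C\sqrt{m\tau}+Cm\tau)^m$. Integrating over $y$ and taking the $m$-th root costs a factor $n^{1/m}=e$. Since $m\tau\le1$, this proves (11).

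**Step 4: Choosing the points.** Set $\delta=1/250$. Let $X_1$ be the set of points with $\ell_x\le1$, and $X_2$ the set with $|\ell_x-1|\le\delta$. Their mean measures are $\nu$ and $2\delta\nu$. If $c_1$ is small, (11) and Markov's inequality show that with probability at least $3/4$ the following hold for all $v$:

$$\Big|\sum_{x\in X_1}\operatorname{Re}(z_xu_v(x))-\operatorname{Re}\int gu_v\,d\nu\Big|\le\delta\|v\|_\circ, \tag{12}$$

$$\Big|\sum_{x\in X_1}|\operatorname{Im}(z_xu_v(x))|-\frac2\pi\int|u_v|\,d\nu\Big|\le\delta\|v\|_\circ, \tag{13}$$

$$\sum_{x\in X_2}|\operatorname{Re}u_v(x)|\le3\delta\|v\|_\circ. \tag{14}$$

The number of points with label at most $1\pm\delta$ has mean $(1\pm\delta)n$ and variance $O(n)$. By Chebyshev's inequality, we can fix an outcome in which (12)–(14) hold and $n$ lies between these two counts.

Let $X$ consist of the $n$ points with the smallest labels. It differs from $X_1$ only within $X_2$. Applying (14) to $v$ and $iv$ gives $\sum_{X_2}|u_v|\le6\delta\|v\|_\circ$. So (12) and (13) hold for $X$, with $7\delta$ in place of $\delta$. Applying the latter bound to $v$ and $iv$, we obtain

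$$\sum_{x\in X}|u_v(x)|\le2\|v\|_\circ,\qquad\sum_{x\in X}|\operatorname{Im}(z_xu_v(x))|+\eta\sqrt n\|v\|\ge\tfrac12\|v\|_\circ. \tag{15}$$

**Step 5: Correcting the phases.** For $\xi=(t,b)\in\mathbb R^X\times\mathcal H$, with norm $\|\xi\|=\max(\|t\|_\infty,\|b\|)$, define

$$\Phi(\xi)=\sum_{x\in X}e^{it_x}z_xa(x)-\int ga\,d\nu+\eta\sqrt n\,b,\qquad\Lambda\xi=\sum_{x\in X}it_xz_xa(x)+\eta\sqrt n\,b.$$

By (12) for $X$, we have $\|\Phi(0)\|_*\le7\delta$.

The image under $\Lambda$ of the unit ball is closed and convex. Its support function is the left side of the second inequality in (15). By the separation theorem, every $w\in\mathcal H$ therefore equals $\Lambda\xi$ for some $\xi$ with $\|\xi\|\le2\|w\|_*$.

For real $s,s'\in[-1/8,1/8]$ we have $|e^{is'}-e^{is}-i(s'-s)|\le|s'-s|/8$. So for $\|\xi\|,\|\xi'\|\le1/8$, the first inequality in (15) gives

$$\|\Phi(\xi')-\Phi(\xi)-\Lambda(\xi'-\xi)\|_*\le\tfrac14\|\xi'-\xi\|. \tag{16}$$

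Start from $\xi_0=0$, and choose $\xi_{j+1}$ so that

$$\Lambda(\xi_{j+1}-\xi_j)=-\Phi(\xi_j),\qquad\|\xi_{j+1}-\xi_j\|\le2\|\Phi(\xi_j)\|_*.$$

By induction and (16), $\|\Phi(\xi_j)\|_*\le7\delta\,2^{-j}$ and $\|\xi_j\|\le28\delta(1-2^{-j})<1/8$. So the sequence converges to a zero $(t,b)$ of $\Phi$ with $\|b\|\le1/8$. The points of $X$, with phases $e^{it_x}z_x$, satisfy the lemma. ∎

### 5.4 Putting Everything Together

*Proof of Theorem 5.1.* Let $n=k-1$. Since $\Omega$ has area $6\pi R^2$, the choice $R=\Delta\sqrt{2^{10}n/(6\pi)}$ gives $\nu(\Omega)=n$. It satisfies $\sqrt k\le R\le k$. Put

$$L=\frac{c_2\sqrt k}{\Delta\log k}.$$

We first fix a small absolute constant $c_2$, and then take the constant $c$ of the theorem much smaller. In particular, $100\log k\le L\le R$.

Let $a=A/G$. Since $4\le|G|\le16$ on $\Omega$, Lemma 5.3 gives (8) with $\eta=e^{-L}$ and

$$\tau=O(L\Delta^2/R)=O(c_2/\log k)\le c_1/\log n.$$

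Take $f$ from Lemma 5.2 and set $g=2^{10}\Delta^2Gf$, so that $\int ga\,d\nu=\int fA\,dx$. The hypothesis on $\beta$ gives

$$\|g\|_\infty=O(\beta\Delta^2R^{-1/2})=O(\beta\Delta^{3/2}k^{-1/4})\le1/2.$$

Lemma 5.4 now provides $\Delta$-separated points $\mu_j\in\Omega$ and unimodular $z_j$. The function $\sum_jz_je_{\mu_j}/G(\mu_j)-\hat f$ and its gradient have $L^2$ norm at most $\sqrt k\,e^{-L}$ on the circle. By Lemma 5.2, so do the function $P$ of Lemma 2.1 and its gradient.

Let $E,E'$ be the fields in that lemma and $\rho,\rho'$ their densities. The points $p$ and $q$ are at distance at least $R\ge\Delta$ from $\Omega$ and from each other. So $\rho$ and $\rho'$ lie in the stated class and have properties 1 and 2.

For property 3, use Lemma 2.1 when $|x|\le e^{L/3}$. When $|x|>e^{L/3}\ge10R$, use $|E|,|E'|\le Ck|x|^{-3/2}$. Together these give

$$\big\||E|-|E'|\big\|_2^2=O\big(ke^{-2L}e^{4L/3}+k^2e^{-L/3}\big)=O(k^2e^{-L/3}).$$

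It remains to check that normalization does not undo this bound. Fix a smooth $\phi$ supported in $B$ with integral $1$, and let $F=\beta e_p+\sum_jz_je_{\mu_j}$. Since $\hat\phi$ decays rapidly and $|\mu_j-p|\ge R\ge\sqrt k$,

$$\int_BF(\omega)\phi(\omega)e^{i\omega\cdot p}d\omega=\beta+O(kR^{-10})=\beta+O(k^{-4}).$$

By Cauchy–Schwarz and (2), $\|E\|_2=\Omega(1/k)$. Hence

$$d_{\mathrm{TV}}(\rho,\rho')\le\big\|\sqrt\rho-\sqrt{\rho'}\big\|_2\le\frac{2\big\||E|-|E'|\big\|_2}{\|E\|_2}=O(k^2e^{-L/6})\le e^{-L/12}.\qquad∎$$

## 6 Conclusion and Open Problems

For resolution to any fixed accuracy, the coherent diffraction limit is $\Theta(\kappa^{2/3}k^{1/6})$ Abbe limits throughout the range $1\le\kappa\le\sqrt k/\log^4k$. This is a worst-case, asymptotic statement, and we have not optimized the constants. Two questions remain.

**Very large dynamic range.** If $\kappa$ may be any polynomial in $k$, Theorems 5.1 and 4.2 place the critical separation between $k^{1/2-o(1)}$ and $k^{3/2+o(1)}$. We do not close this gap. Counting parameters suggests $k^{1/2}$: vanishing on the rim of the aperture imposes about $\Delta\sqrt k$ conditions on $k$ amplitudes.

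**High accuracy at the threshold.** The separation in Theorem 4.1 grows as $\epsilon$ decreases. Can equally bright sources at separation $Ck^{1/6}$, with $C$ an absolute constant, be learned to every accuracy $\epsilon$ from $\mathrm{poly}(k,1/\epsilon,\mathcal R)$ samples?
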